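# Implications of a 125 GeV Higgs for General Messenger Sectors and the Scale of SUSY Breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 125 GeV Higgs is known to push gauge mediation toward heavy stops, a superheavy gaugino, or a long-lived NLSP. The existing limits assume either that the $A$-terms vanish at a single messenger scale or that the messenger sector is minimal. In this paper we remove both assumptions. For arbitrary weakly coupled chiral messengers, we compute the two-loop $A$-terms to all orders in the mass splittings. We then prove upper bounds on the gaugino masses and $A$-terms that are within about 2% and 30% of optimal. For messenger index up to five and stops below 5 TeV, the Higgs mass requires $\sqrt{\lambda F}\gtrsim180$ TeV however heavy the gauginos are, and $\sqrt{\lambda F}\gtrsim1000$ TeV if they lie below 3 TeV. Here $\lambda$ is the goldstino–messenger coupling. For $F$-term messengers we also drop the restriction on the stop mass, and find $m_{3/2}\gtrsim9\ {\rm eV}/\lambda$. Finally, we show that, at the price of tuning, $A_t$ is independent of the gaugino and stop masses.

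## I. Introduction

The mass of the Higgs boson is one of the strongest constraints on the minimal supersymmetric standard model (MSSM). Unless the stops weigh about 10 TeV, $m_h=125$ GeV calls for a trilinear coupling $A_t$ of several TeV. This is hard to obtain in gauge mediation, where $A_t$ is absent at one loop.

Draper, Meade, Reece and Shih [1] quantified the difficulty by running $A_t$ up to the scale where it vanishes, which they identified with the messenger scale. For stops below 5 TeV, they concluded that a gaugino is superheavy or the next-to-lightest superpartner (NLSP) is long-lived, and that the stops run tachyonic. The analysis was extended over the parameter space of general gauge mediation [2] in [3], and most completely by Knapen, Redigolo and Shih [4]. These works all set $A_t=0$ at one messenger scale. Limits on the gravitino mass have been obtained for minimal messenger sectors [5–7]. For example, Ibe and Yanagida [7] find $m_{3/2}\gtrsim10\ {\rm eV}/\lambda$ for four identical messengers.

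A general messenger sector need not fit either description. Its contributions to the gaugino and scalar masses can cancel, and such cancellations are how Buican, Meade, Seiberg and Shih [8] cover the parameter space. The two-loop $A$-term need not cancel with them. The scale at which $A_t$ extrapolates to zero then says nothing about the messenger masses or the NLSP lifetime.

In this paper, we bound the soft terms directly by the SUSY-breaking scale. The key step reduces any messenger sector to an average over single messengers. This extends the lifetime conclusion of [1] to arbitrary chiral messengers, with nearly optimal threshold bounds. It also gives limits that cannot be escaped by raising the gaugino masses or, for $F$-term messengers, the stop masses.

We assume that the messengers are heavier than the superpartners and couple to the MSSM only through its gauge fields. Their masses, mixings and phases are arbitrary. We compute each threshold at its leading loop order, exactly in the mass splittings, and use one-loop MSSM running. We take $\tan\beta$ moderately large, so that $X_t\simeq A_t$ and the bottom and tau Yukawa couplings can be neglected. The numbers we derive are evaluations of the displayed formulas.

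## II. Implications of the Messenger Spectrum for the Soft Parameters

Consider messenger pairs $\Phi_i,\tilde\Phi_i$ in $R+\bar R$, with fermion masses $m_i>0$. The most general scalar mass matrix, acting on $(\phi,\tilde\phi^*)$, is [8]

$$
S=\begin{pmatrix}m^2&0\\0&m^2\end{pmatrix}+\Delta,\qquad
\Delta=\begin{pmatrix}\xi&{\cal F}\\{\cal F}^\dagger&\tilde\xi\end{pmatrix}. \tag{1}
$$

We require only $S\ge0$. There is one such block for each irreducible representation. For each gauge factor $r=1,2,3$, a pair has index $n=2T_r(R)$, so that a ${\bf 5}+\bar{\bf 5}$ has index one. Self-conjugate representations are included by doubling the fields and halving $n$.

Two numbers will characterize the sector. We let $N$ and $f$ be such that, for each gauge factor,

$$
\sum_i n_i\le N,\qquad \sum_R n_R\,{\rm Tr}\,\Delta_R^2\le 2Nf^2, \tag{2}
$$

with $f$ as small as possible. If the vacuum energy is $F^2$, the Goldberger–Treiman relation makes $\Delta/F$ the matrix of goldstino–messenger Yukawa couplings. Hence

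$$
f=\lambda F, \tag{3}
$$

where $\lambda$ is a root-mean-square coupling. In minimal gauge mediation with $N$ pairs, it is the coupling in $W=\lambda X\tilde\Phi\Phi$.

Let $|i\rangle$ and $|\tilde\imath\rangle$ be the basis vectors of $\phi_i$ and $\tilde\phi_i^*$. The messenger fermion–scalar loop gives a gaugino mass at Euclidean momentum $p$ [2, 8, 9],

$$
M_r(p^2)=2a_r\sum_i n_im_i\int_0^1\!dx\,
\langle i|\ln\!\big[xS+(1-x)m_i^2+x(1-x)p^2\big]|\tilde\imath\rangle , \tag{4}
$$

where $a_r=\alpha_r/4\pi$. This is the only current two-point function with the $R$-charge of an $A$-term. The two-loop $A$-term is therefore the usual one-loop gaugino graph with (4) inserted, as in the correlator formula of Intriligator and Sudano [10]. In the $\overline{\rm DR}$ scheme,

$$
A_t(Q)=-\sum_r2C_ra_r\lim_{k\to0}\left[\int_{k^2}^\infty\frac{dp^2}{p^2}M_r(p^2)+M_r(0)\ln\frac{k^2}{eQ^2}\right]. \tag{5}
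$$

Here $C_r=(13/30,\,3/2,\,8/3)$ is the sum of the Casimirs of the two stops and $H_u$. The prefactor is fixed by the MSSM beta function. To obtain the last term, replace $1/p^2$ by $1/(p^2+k^2)$ and subtract the same graph in the MSSM, which gives $M_r(0)[\ln(Q^2/k^2)+1]$.

For $k\to0$ and up to terms independent of $w$, we have $\int_{k^2}(dp^2/p^2)\ln(w+cp^2)=\frac12\ln^2(w/ck^2)$. The omitted terms drop out because $\langle i|\tilde\imath\rangle=0$. We find

$$
M_r=a_r\Lambda_{G,r},\qquad A_t(Q)=-\sum_r2C_ra_r^2\,\Lambda_{A,r}(Q), \tag{6}
$$

where, suppressing the label $r$,

$$
\Lambda_G=2\sum_in_i\langle i|g_{m_i}(S)|\tilde\imath\rangle,\qquad
\Lambda_A=2\sum_in_i\langle i|h_{m_i}(S)|\tilde\imath\rangle . \tag{7}
$$

With $u=s/m^2$, the kernels are $g_m(s)=m\gamma(u)$ and

$$
h_m(s)=\frac m2\int_0^1\!dx\,\ln^2\frac{xs+(1-x)m^2}{e\,x(1-x)Q^2}-(s\to m^2)
=m\left[\gamma(u)\ln\frac{m^2}{Q^2}+\psi(u)\right], \tag{8}
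$$

$$
\gamma(u)=\frac{u\ln u}{u-1}-1,\qquad
\psi(u)=-2-\frac{u+1}{u-1}\,{\rm Li}_2(1-u). \tag{9}
$$

The closed form follows from $\int_0^1dx\,\ln x\,\ln(1-x+xu)=1-\gamma(u)+{\rm Li}_2(1-u)/(u-1)$, together with ${\rm Li}_2(1-u)+{\rm Li}_2(1-1/u)=-\frac12\ln^2u$.

As a check, for small splittings and $\Lambda_i={\cal F}_{ii}/m_i$ these expressions become

$$
\Lambda_G=\sum_in_i\Lambda_i,\qquad
\Lambda_A=\sum_in_i\Lambda_i\left(\ln\frac{m_i^2}{Q^2}+1\right). \tag{10}
$$

This agrees with wavefunction renormalization [11], where the constant comes from the jump in the two-loop anomalous dimensions.

Now let us bound (7). We will show that **every messenger sector obeys**

$$
\boxed{\;|\Lambda_G|\le\sqrt2\,N\sqrt f,\qquad
|\Lambda_A(Q=\sqrt f)|\le\tfrac53\,N\sqrt f\;} \tag{11}
$$

The obstacle is that $m$ and $\Delta$ need not commute. Fix a phase $\theta$ and define the orthonormal vectors $|i\pm\rangle=(|i\rangle\pm e^{i\theta}|\tilde\imath\rangle)/\sqrt2$. Let $\nu_{i\pm}$ be the probability distribution of the eigenvalues of $S$ in the state $|i\pm\rangle$. For any real function $\varphi$,

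$$
2\,{\rm Re}\big[e^{i\theta}\langle i|\varphi(S)|\tilde\imath\rangle\big]
=\int d\nu_{i+}(s)\,d\nu_{i-}(s')\,[\varphi(s)-\varphi(s')]. \tag{12}
$$

Also, $(S-m_i^2)|i\pm\rangle=\Delta|i\pm\rangle$, and so

$$
\sum_{i,\pm}\int d\nu_{i\pm}(s)\,(s-m_i^2)^2={\rm Tr}\,\Delta^2 . \tag{13}
$$

Add supersymmetric spectators until $\sum n_i=N$. Then choose $i$ with probability $n_i/N$, set $m=m_i$, and draw $s$ and $s'$ from $\nu_{i+}$ and $\nu_{i-}$. In terms of this average,

$$
{\rm Re}(e^{i\theta}\Lambda_G)=N\langle G\rangle,\qquad
{\rm Re}(e^{i\theta}\Lambda_A)=N\langle H\rangle,\qquad
\langle D\rangle\le2f^2, \tag{14}
$$

where

$$
G=g_m(s)-g_m(s'),\quad H=h_m(s)-h_m(s'),\quad D=(s-m^2)^2+(s'-m^2)^2 .
$$

These are just $\Lambda_G$, $\Lambda_A$ and ${\rm Tr}\,\Delta^2$ for one messenger pair whose scalars are maximally mixed and have squared masses $s$ and $s'$. In Appendix A we prove that, for all $m,Q>0$ and $s,s'\ge0$,

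$$
|G|\le(2D)^{1/4},\qquad |H|\le\frac76Q+\frac{D}{4Q^3}. \tag{15}
$$

We average (15), using the concavity of $D^{1/4}$ and setting $Q=\sqrt f$. Since $\theta$ is arbitrary, this proves (11).

There is little room to improve these constants. Minimal gauge mediation with ${\cal F}\to m^2$ gives $\Lambda_G=2\ln2\,N\sqrt f=1.386\,N\sqrt f$ [12], against $1.414$ in (11).

For the $A$-term, take two pairs with $(m,s,s')=(1,0,25)$ and $(13,\,212.11,\,125.89)$, in arbitrary units. Their contributions $G=\mp3.353$ to the gaugino mass cancel. Yet $\Lambda_A=14.95$ and $\sqrt f=5.724$, so $\Lambda_A>1.30\,N\sqrt f$. The second bound is thus within 30% of optimal *even for vanishing gaugino masses*. With $F$-terms alone, the pairs $(1,0,2)$ and $(6,\,44.24,\,27.76)$ likewise cancel in $\Lambda_G$ and give $\Lambda_A>1.13\,N\sqrt f$.

## III. Implications for the SUSY Breaking Scale

With the thresholds under control, we can impose the Higgs mass. We use the standard one-loop dependence on the stop mass $M_S$ and on $x_t=X_t/M_S$ [1], written as

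$$
\ln\frac{M_S^2}{M_0^2}+x_t^2-\frac{x_t^4}{12}\ge3 . \tag{16}
$$

Here $M_0$ is the smallest stop mass that gives 125 GeV at maximal mixing. For a degenerate spectrum with $\tan\beta=20$, the effective field theory calculation of [13] gives the central value $M_0\simeq2$ TeV.

For $M_S\le5$ TeV, the smallest $|X_t|$ allowed by (16) occurs at $x_t^2=3+\sqrt3$ and equals $2.3M_0$. This is 4.6 TeV, or 3.5 TeV if $M_0$ is lowered to 1.5 TeV. To allow for theoretical errors and nondegenerate spectra, we will ask only for $|A_t|\ge3$ or 4 TeV. This input is approximate, and (11) does not depend on it.

Below the messengers, with $a_t=y_t^2/16\pi^2$ and $b_r=(33/5,\,1,\,-3)$ [14],

$$
\frac{dA_t}{d\ln Q}=12a_tA_t+\sum_r4C_ra_rM_r,\qquad
\frac{da_r}{d\ln Q}=2b_ra_r^2,\qquad M_r\propto a_r . \tag{17}
$$

In running down to a scale $Q_0$, the Yukawa term multiplies each contribution by a factor between 0 and 1. Moreover, $\int_{Q_0}^{\sqrt f}a_rM_r\,d\ln Q=a_r(\sqrt f)\,M_r(Q_0)\ln(\sqrt f/Q_0)$. Combining this with (11) gives our main result,

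$$
\boxed{\;|A_t(Q_0)|\le\sum_r2C_ra_r\left[\,|M_r(Q_0)|\ln\frac{\lambda F}{Q_0^2}+\frac53\,a_rN\sqrt{\lambda F}\,\right]\;} \tag{18}
$$

where $a_r$ is evaluated at $\sqrt{\lambda F}$. The gaugino masses are themselves limited by

$$
|M_r(Q_0)|\le\sqrt2\,a_r(Q_0)\,N\sqrt{\lambda F}. \tag{19}
$$

All three gauginos appear in (18), with arbitrary phases. It therefore covers the case $M_{1,2}\gg M_3$ that was left open in [1].

We take $Q_0=2$ TeV and $\alpha_r^{-1}(Q_0)=(57,31,12)$. We also take $N=5$, roughly the limit from perturbative unification at low messenger scales. Equations (18) and (19) then give the following lower bounds on $\sqrt{\lambda F}$, rounded down.

| Required $\lvert A_t\rvert$ | Any gaugino masses | All $\lvert M_r\rvert\le3$ TeV |
|---|---|---|
| 3 TeV | 180 TeV | 1000 TeV |
| 4 TeV | 240 TeV | 1700 TeV |

For example, at $\sqrt{\lambda F}=1000$ TeV and $|M_r|=3$ TeV, the two terms in (18) are 1.41 and 1.45 TeV.

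The width for the NLSP to decay to its partner and a goldstino is $m_{\rm NLSP}^5/16\pi F^2$, up to mixing and phase-space suppression [14]. For gauginos below 3 TeV and stops below 5 TeV we therefore have

$$
c\tau_{\rm NLSP}\gtrsim\frac{1\ {\rm m}}{\lambda^2}\left(\frac{100\ {\rm GeV}}{m_{\rm NLSP}}\right)^5 . \tag{20}
$$

The coefficient rises to 8 m for $|A_t|\ge4$ TeV. We see that a light NLSP is long-lived no matter how the messengers are arranged. For $\lambda\le1$, a decay length below 1 mm needs an NLSP heavier than about 400 GeV, or 600 GeV for the larger $A_t$.

Superheavy gauginos give only limited relief. Using $m_{3/2}=F/\sqrt3M_P$, the middle column gives $m_{3/2}\gtrsim7\ {\rm eV}/\lambda$ and $13\ {\rm eV}/\lambda$ respectively.

The same is true of heavy stops. In Appendix B we bound the scalar masses for arbitrary $F$-term messenger matrices with messenger parity. With $N\le5$ and $M_0=2$ TeV, and with no restriction on the stop or gaugino masses, this gives

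$$
\sqrt{\lambda F}\gtrsim200\ {\rm TeV},\qquad m_{3/2}\gtrsim9\ {\rm eV}/\lambda . \tag{21}
$$

So essentially the limit found in [7] for identical messengers holds for this whole class. For $\lambda\lesssim1$, these bounds close the window $m_{3/2}<4.7$ eV that is allowed for thermal gravitinos [15].

When $A_t$ does vanish near the messenger masses, the limits of [1, 4] for light gauginos are much stronger than ours. Those limits cannot be extended to general messengers. To see this, take two ${\bf5}+\bar{\bf5}$ pairs of each of the types

$$
m=4000\ {\rm TeV},\ \ {\cal F}=-0.8\,m^2;\qquad\quad
m=24000\ {\rm TeV},\ \ {\cal F}=0.162\,m^2 . \tag{22}
$$

Then $N=4$ and $\sqrt f=8160$ TeV, while $\Lambda_G=449$ TeV and $\Lambda_A(\sqrt f)=2.90\times10^4$ TeV. This gives $A_t(\sqrt f)=-4.5$ TeV. Running down with an average $y_t^2\simeq0.6$, we find

$$
M_3\simeq3.0\ {\rm TeV},\qquad A_t\simeq-4.4\ {\rm TeV}. \tag{23}
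$$

With $A_t=0$ at the same messenger scale of $10^7$ GeV, this $A_t$ would need a gluino of 10 TeV or more. Even for messengers at $10^{15}$ GeV, Ref. [4] finds $M_3\simeq1.6|A_t|$, up to a wino term.

The scalar masses can be adjusted separately, by extending the two-messenger construction of [8]. Take three pairs with distinct masses $m_j$ and small splittings ${\cal F}_j=\Lambda_jm_j$ and $\xi_j=\tilde\xi_j$. Impose $\sum\xi_j=0$, so that the supertrace vanishes, and write $L_j=\ln(m_j^2/Q^2)$. A scalar with Casimirs $c_r$ acquires a squared mass $2\sum_rc_ra_r^2\Lambda_{S,r}^2$, where [8, 9]

$$
\Lambda_S^2=n\sum_j\big(|\Lambda_j|^2+2\xi_jL_j\big). \tag{24}
$$

Between the thresholds, the logarithmic term is $2n\sum_j\xi_j\max(L_j,0)$. Inserting this in the top Yukawa term of the RGE for $m_{H_u}^2$ gives the three-loop splitting

$$
m_L^2-m_{H_u}^2=6a_t\sum_rC_ra_r^2\,n_r\sum_j\xi_jL_j^2+\dots \tag{25}
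$$

The omitted terms are proportional to $|\Lambda_j|^2$ or to $\sum_j\xi_jL_j$.

The matrix with rows $(1,L_j,L_j^2)$ is invertible. We can therefore choose the $\Lambda_j$ to fix $\Lambda_G$ and $\Lambda_A$ in (10), and then the $\xi_j$ to fix (24) and (25). We do this for messengers with the charges of $d^c$, $\ell$ and $e^c$, whose index vectors are linearly independent. Higher orders are small relative to the leading terms of these equations, so they only displace the solution. It follows that

$$
M_1,\ M_2,\ M_3,\ A_t,\ m_{Q_3}^2,\ m_{U_3}^2,\ m_L^2,\ m_{H_u}^2
$$

can be assigned independently at the messenger scale. In particular, a large $A_t$ with a light gluino does not force the stops to be tachyonic there.

This freedom is expensive. Without the $\xi_j$, the model (22) has squarks near 60 TeV, so 2 TeV stops require a cancellation of about one part in $10^3$. The remaining sfermion masses follow from the sum rules of [2, 4], up to higher-order terms that we have not computed and that this cancellation can make important. We therefore do not claim a complete benchmark spectrum.

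## IV. Conclusions

We have bounded the gaugino masses and $A$-terms of any weakly coupled chiral messenger sector in terms of its index and the SUSY-breaking scale, with nearly optimal constants. The Higgs mass then gives a lower limit on $F$ that does not depend on the messenger spectrum. For stops below 5 TeV, light gauginos imply that a light NLSP is long-lived, and no choice of gaugino masses brings the gravitino below 4.7 eV for $N\le5$ and $\lambda\lesssim1$. The familiar relations among $A_t$, the gluino mass and tachyonic stops are less general, and can be removed by cancellations among the messengers.

Several assumptions limit these statements. First, our inequalities are exact for the leading-order thresholds. Corrections carry extra gauge or hidden-sector loop factors, multiplied by messenger multiplicities and by logarithms of $m_i/\sqrt f$ that we have not resummed. Second, the numerical limits inherit the uncertainty of (16). Third, the lifetime bound assumes that the NLSP has no decay other than to the goldstino. Finally, we have not covered vector messengers [10], direct messenger–MSSM couplings, or strongly coupled messengers [6, 7]. It would be interesting to know whether a version of (11) survives at strong coupling.

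## Appendix A: Proof of the single-messenger inequalities

We first collect some bounds on the kernels. For $u=1-p$ with $0\le p\le1$,

$$
\gamma=-\sum_{k\ge1}\frac{p^k}{k(k+1)},\qquad
\psi=\sum_{k\ge1}\left[\frac2{(k+1)^2}-\frac1{k^2}\right]p^k .
$$

The first two coefficients of $\psi$ are $-1/2$ and $-1/36$. The rest are positive and sum to $\pi^2/6-53/36<0.173$. Hence

$$
0\le-\gamma\le\frac{p+p^2}2\le p,\qquad \frac p3\le-\psi\le\frac p2+\frac{p^2}{36}. \tag{A1}
$$

For $u=1+q$ with $q\ge0$,

$$
0\le\gamma\le\sqrt{1+q}-1\le\frac q2,\qquad \psi\le\frac q2 . \tag{A2}
$$

The bound on $\gamma$ follows from $\ln u\le(u-1)/\sqrt u$. For $\psi$ we use

$$
\psi=\frac q2+q^2\int_0^1dt\,\frac{t(1-2t)\ln t}{1+qt}.
$$

Replacing the denominator by $1+q/2$ increases the integrand everywhere, and the numerator integrates to $-1/36$.

By antisymmetry we may take $s\ge s'$ in what follows.

**The bound on $G$.** Since $\gamma$ is increasing, moving $s$ up to $m^2$ or $s'$ down to $m^2$ increases $G$ and decreases $D$. So it suffices to consider $s=m^2(1+q)$ and $s'=m^2(1-p)$. With $v=\sqrt{1+q}-1$,

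$$
G^2\le m^2(p+v)^2\le m^2(p+2v+v^2)=m^2(p+q)\le\sqrt{2D}.
$$

**The lower bound on $H$.** Set $Q=1$ and $L=\ln m^2$. Let $w=xs+(1-x)m^2$ and $y(s)=w/[e\,x(1-x)]$. At fixed $x$, $y$ increases with $s$ from $y(0)=m^2/ex$. Therefore $\ln^2y(s')-\ln^2y(s)$ is at most $\ln^2(ex/m^2)$ if $ex>m^2$, and is nonpositive otherwise.

With $\ell=1-L$, it follows that $H\ge0$ for $\ell\le0$, while for $\ell>0$

$$
-H\le\frac m2\int_{e^{-\ell}}^1dx\,\ln^2(xe^{\ell})
=e^{(1-\ell)/2}\left(\frac{\ell^2}2-\ell+1-e^{-\ell}\right).
$$

For $\ell\le3/2$ the bracket is at most $\ell^3/6$, and the right side is below 1. For $\ell\ge3/2$ we drop $-e^{-\ell}$. The result is largest at $\ell=3+\sqrt3$, where it equals $1.155$. Thus $H>-7/6$.

**The upper bound on $H$.** Let $P(s)=(s-m^2)^2/4$, so that $D/4=P(s)+P(s')$. There are three cases.

*(i) $s'\ge m^2$.* On this range $w\ge m^2$. Using $\ln y\le2\sqrt y/e$,

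$$
h_m'=m\int_0^1dx\,\frac xw\ln y\le2e^{-3/2}\int_0^1dx\sqrt{\frac x{1-x}}=\pi e^{-3/2}<0.702 .
$$

Hence $H\le0.702\,(s-m^2)\le\frac12+P(s)$.

*(ii) $s'<m^2$ and $L\le0$.* By (A1), $-h_m(s')\le19/36$. If $s\ge m^2$, case (i) gives $h_m(s)\le\frac12+P(s)$. If $s=m^2(1-p)<m^2$, then (A1) gives

$$
h_m(s)\le p\,e^{-|L|/2}\left(|L|-\tfrac13\right)\le2e^{-7/6}<0.623 .
$$

In both cases $H-D/4<1.151$.

*(iii) $s'<m^2$ and $L\ge0$.* If $s<m^2$, then $h_m(s)\le0$. Otherwise (A2) gives $h_m(s)\le(s-m^2)(L+1)/2m$. In both cases

$$
h_m(s)-P(s)\le\tfrac14(L+1)^2e^{-L}\le1/e .
$$

With $z=m^2-s'$, (A1) gives

$$
-h_m(s')-P(s')\le\frac{L+1}{2m}\,z-\left[\frac14-\left(\frac L2+\frac1{36}\right)e^{-3L/2}\right]z^2 .
$$

The square bracket is smallest at $L=11/18$, where it equals $\frac14-\frac13e^{-11/12}>0.1167$. Maximizing over $z$, the right side is at most $(1/e)/(4\times0.1167)<0.789$. Thus $H-D/4<1.157$.

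All three constants are below $7/6$, which completes the proof of (15).

## Appendix B: Comments on heavy stops

Here we restrict to $F$-term messengers with messenger parity, meaning $\xi=\tilde\xi=0$ and ${\cal F}={\cal F}^\dagger$. The matrices $m$ and ${\cal F}$ are otherwise arbitrary. We will show that

$$
\Lambda_S^2\le1.9\,Nf . \tag{B1}
$$

Diagonal splittings must be excluded, since the logarithm in (24) is not bounded by $N$ and $f$.

Let $S_\pm=m^2\pm{\cal F}$ have eigenvalues $s_{\pm k}$ and eigenvectors $|s_{\pm k}\rangle$. Marqués [9] found, in a result confirmed in [16], that each representation contributes

$$
\Lambda_S^2=n\sum_{\pm,k,i}|\langle i|s_{\pm k}\rangle|^2\,s_{\pm k}\left[\ln u-2\,{\rm Li}_2\!\left(1-\frac1u\right)\right]
+\frac n2\sum_{k,l}|\langle s_{+k}|s_{-l}\rangle|^2\,d(s_{+k},s_{-l}). \tag{B2}
$$

Here $u=s_{\pm k}/m_i^2$ and $d(s,t)=s\,{\rm Li}_2(1-t/s)+t\,{\rm Li}_2(1-s/t)$.

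The function $d$ is a squared distance,

$$
d(s,t)=\frac12\int_0^\infty dz\,\ln^2\frac{z+s}{z+t}.
$$

Indeed, both sides vanish with their first derivatives at $s=t$, and both have mixed derivative $-\ln(s/t)/(s-t)$.

Write $E_\pm=\ln(z+S_\pm)$ and $E_0=\ln(z+m^2)$. The last term of (B2) is then $n$ times

$$
\frac14\int dz\,{\rm Tr}(E_+-E_-)^2\le\frac12\sum_\pm\int dz\,{\rm Tr}(E_\pm-E_0)^2
=\sum_{\pm,k,i}|\langle i|s_{\pm k}\rangle|^2\,d(s_{\pm k},m_i^2).
$$

For each $i$, the weights $\frac12|\langle i|s_{\pm k}\rangle|^2$ define a probability distribution for $u$. It has mean 1 and variance $\sigma_i^2=({\cal F}^2)_{ii}/m_i^4$. Adding the term $u-1$, which averages to zero, we obtain $\Lambda_S^2\le2\sum_in_im_i^2\langle\rho\rangle_i$, where

$$
\rho(u)=u\ln u-u\,{\rm Li}_2(1-1/u)+{\rm Li}_2(1-u)+u-1 .
$$

This function satisfies $\rho(1)=\rho'(1)=0$ and

$$
u\rho''=1+\frac{(u+1)\ln u-2(u-1)}{(u-1)^2}.
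$$

The fraction is negative for $u<1$. For $u>1$, the inequality $\ln u\le(u-1)/\sqrt u$ bounds it by $(\sqrt u-1)/(u+\sqrt u)\le3-2\sqrt2$. Integrating twice gives $\rho\le(4-2\sqrt2)(u\ln u-u+1)$.

Jensen's inequality, applied to the distribution weighted by $u$, gives $\langle u\ln u\rangle_i\le\ln(1+\sigma_i^2)\le0.805\,\sigma_i$. Therefore

$$
\Lambda_S^2\le1.89\sum_in_i\sqrt{({\cal F}^2)_{ii}}\le1.89\,Nf,
$$

where the last step uses Cauchy–Schwarz and (2). This proves (B1).

To run down, write $m_{Q_3}^2+m_{U_3}^2$ as the average of the two combinations $m_{Q_3}^2+m_{U_3}^2\pm m_{H_u}^2$. The quantities $\Lambda_{S,r}^2$ and $|M_r|^2$ enter both with nonnegative coefficients. The top Yukawa coupling does not affect the lower combination. It damps the upper one and adds a negative $|A_t|^2$ term. Using (11) and (B1), we thus have

$$
M_S^2\le\frac{m_{Q_3}^2+m_{U_3}^2}{2}\le f\sum_r\bar c_r\left[3.8\,Na_r^2(\sqrt f)+16N^2\int_{Q_0}^{\sqrt f}a_r^3\,d\ln Q\right], \tag{B3}
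$$

up to terms of order $m_t^2$. Here $\bar c_r=(17/120,\,3/8,\,4/3)$ is the average stop Casimir.

For $N=5$ and $\sqrt f\le200$ TeV, (B3) gives $M_S<7.6$ TeV, while (18) and (19) give $|A_t|<3.2$ TeV. Take $M_0=2$ TeV. For $M_S\le5$ TeV this $A_t$ is too small, as we saw in Section III. For $5\ {\rm TeV}\le M_S\le7.6$ TeV, the left side of (16) is at most

$$
\ln(7.6/2)^2+(3.2/7.6)^2=2.85<3 .
$$

This establishes (21).

At $\sqrt f=140$ TeV, which is the edge of the cosmological window for $\lambda=1$, the corresponding limits are $M_S<5.3$ TeV and $|A_t|<2.2$ TeV. These fail (16) even for $M_0=1.5$ TeV.
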